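\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\covol}{covol}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
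\newcommand{\angles}[1]{\langle#1\rangle}

\title[The pyjama number is superlinear]
{The Pyjama Number is Superlinear:\\ Riesz products and relation packets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C15, 11J71, 11B30, 42A75}
\keywords{Pyjama problem, Riesz products, Poisson law, generalised arithmetic progressions, divisor bounds}

\begin{document}

\begin{abstract}
Let $P(\eps)$ be the least number of rotations of the pyjama stripe
$\{x\in\C:\norm{\Re x}<\eps\}$ that cover the plane. The union bound gives
$P(\eps)\ge1/(2\eps)$, and earlier improvements have changed only the constant. We show that $P(\eps)$ is not linear in $1/\eps$:
\[
 P(\eps)\gg\eps^{-1}\bigl(\log\log(1/\eps)\bigr)^{1/10}.
\]
We also determine what linearly many stripes can cover. For fixed $\lambda$, any
$(\lambda+o(1))/(2\eps)$ pairwise non-parallel congruent copies of the stripe leave uncovered a set of density $e^{-\lambda}+o(1)$. The proof evaluates a negative Riesz product over the whole family. Its inputs are a power-saving count of short integer relations among unit vectors, and a bound for the number of points of a generalised arithmetic progression on a circle whose exponent is polynomial in the rank.
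\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{The pyjama problem}

Write $\norm t$ for the distance from $t$ to the nearest integer. The \emph{pyjama stripe} of half-width $\eps$ is the set
\[
 \{x\in\C:\norm{\Re x}<\eps\}.
\]
Iosevich, Kolountzakis, and Matolcsi \cite{IKM} asked whether finitely many rotations of this set about the origin always cover the plane. Malikiosis, Matolcsi, and Ruzsa \cite{MMR} ruled out periodic covers for $\eps<1/3$ and found non-periodic covers down to the threshold $1/5$. Manners \cite{Manners} gave a positive answer for every $\eps>0$. Thus the least number $P(\eps)$ of rotations in a cover is finite. Estimating it is Problem~41 in Green's list \cite{Green}.

Kravitz and Leng \cite{KL} proved $P(\eps)\le\exp\exp\exp(\eps^{-O(1)})$, and Li \cite{Li} obtained a quasipolynomial upper bound. A heuristic of Manners, reported in \cite{KL}, suggests that about
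$\eps^{-1}\log(1/\eps)\log\log(1/\eps)$ rotations should suffice.

This paper concerns lower bounds. A stripe has density $2\eps$, so $P(\eps)\ge1/(2\eps)$, and Kravitz and Leng remarked on the difficulty of improving this. Hu and Jing \cite{HuJing} obtained $P(\eps)\ge(1+c)/(2\eps)$ from their constant-factor improvement in the lonely runner problem. A circle about the origin of radius $1-\eps$ meets only the central strip of each stripe, which gives $(\pi/2+o(1))\eps^{-1}$. The best previous bound is Li's \cite{Li}:
\begin{equation}\label{eq:Li}
 P(\eps)\ge\left(\frac\pi2+0.003+o(1)\right)\eps^{-1}.
\end{equation}
These results leave open whether the union bound has the right order of magnitude. It does if dilations are allowed, since the sets $\{\norm{j\Re x}<\eps\}$ with $1\le j\le\lceil1/\eps\rceil$ cover the plane by Dirichlet's theorem. A superlinear bound must therefore use the fact that all the stripes have the same period.

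\subsection{The multiplicity model}

A \emph{direction set} is a finite set $\Theta$ of unit complex numbers containing no pair $\pm\theta$. Let $\T=\mathbb R/\Z$. Given arbitrary shifts $s_\theta\in\T$, put
\[
 B_\theta:=\{x\in\C:\norm{\Re(\theta x)-s_\theta}<\eps\},
 \qquad
 \Phi:=\sum_{\theta\in\Theta}\one_{B_\theta},
 \qquad
 N:=\abs\Theta.
\]
Rotations about the origin correspond to $s_\theta=0$. We write $\E f$ for the limit of the averages of $f$ over the squares $[-X,X]^2$ as $X\to\infty$. The \emph{density} of a set is the mean of its indicator. The covering multiplicity $\Phi$ has mean
\[
 \lambda:=2\eps N.
\]
For $0\le\rho\le1$, the \emph{negative product} of the family is
\begin{equation}\label{eq:product}
 R_\rho:=\prod_{\theta\in\Theta}(1-\rho\one_{B_\theta}).
\end{equation}
In particular, $R_1$ is the indicator of the uncovered set.

\subsection{Main results}

Our first theorem settles the question of linear growth.

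\begin{theorem}\label{thm:main}
For all sufficiently small $\eps>0$,
\[
 P(\eps)\ge\frac1{21\eps}\left(\log\log\frac1\eps\right)^{1/10}.
\]
\end{theorem}

It follows from an asymptotic formula which holds for every configuration.

\begin{theorem}\label{thm:poisson}
Let $\eps>0$ be sufficiently small and put $K:=\lfloor(\log\log(1/\eps))^{1/10}\rfloor$. For every direction set with $\lambda\le K/10$, every choice of shifts, and every $0\le\rho\le1$,
\[
 \abs{\E R_\rho-e^{-\rho\lambda}}\le e^{-K}.
\]
In particular, the density of the uncovered set differs from $e^{-\lambda}$ by at most $e^{-K}$.
\end{theorem}

Since $\E R_\rho=\E(1-\rho)^\Phi$, the law of $\Phi$ is asymptotically Poisson when $\lambda$ is bounded. In that range every choice of distinct directions covers the same proportion $1-e^{-\lambda}+o(1)$ of the plane as a generic choice.

The arithmetic content of Theorem~\ref{thm:poisson} is that unit vectors satisfy few short relations. A \emph{relation} on $(\theta_1,\dots,\theta_k)$ is a nonzero vector $a\in\Z^k$ with
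\[
 a_1\theta_1+\dots+a_k\theta_k=0,
\]
and its \emph{height} is $\max_i\abs{a_i}$. Let $T_k(\Theta,H)$ count the pairs consisting of an ordered $k$-tuple of distinct elements of $\Theta$ and a relation on it of height at most $H$.

\begin{theorem}\label{thm:relations}
There is an absolute constant $H_0$ such that, if $H\ge H_0$, $1\le k\le(\log\log H)^{1/10}$, and $\Theta$ is a direction set with $\abs\Theta\le H$, then
\[
 T_k(\Theta,H)\le H^{k-1/(4k^3)}.
\]
\end{theorem}

To let $k$ grow with $H$, we need a divisor bound that is uniform in the rank.

\begin{theorem}\label{thm:circle}
There is an absolute constant $C$ such that, for all $r\ge1$, $A\ge3$, and $w_1,\dots,w_r\in\C$, the progression
\[
 \{a_1w_1+\dots+a_rw_r:a_j\in\Z,\ \abs{a_j}\le A\}
\]
has at most $\exp(Cr^2\log A/\log\log A)$ points on any circle centred at the origin.
\end{theorem}

With a constant depending on $r$ in place of $Cr^2$, this is a consequence of Chang's theorem on factorisation in progressions \cite{Chang}; see Currier and Solymosi \cite{CS} for the deduction. Our contribution is the dependence on $r$. Chang's form would be enough for the qualitative conclusion $\eps P(\eps)\to\infty$.

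\subsection{The method}

Bedert \cite{Bedert} improved the union bound for lonely runners by testing a covering multiplicity against a Riesz product. A version of this test was developed by Hu \cite{Hu} over function fields. There each factor takes just two values and equals $1-\rho$ on the set to be avoided. The product is expanded into levels, and the higher levels are bounded one at a time. Up to normalisation, \eqref{eq:product} is a product of the same kind.

The product in \cite{Hu} runs over a linearly independent subfamily. That paper explains the obstacle to using more of the family: relations contribute extra constant terms, and one would need to assemble the local relations into a small number of coherent packets. Relations among unit vectors contribute similar terms. Our count of these relations allows us to use the entire family and to take $\rho=1$.

After smoothing at a degree $H$ slightly above $1/\eps$, every Fourier coefficient of a stripe is $O(\eps)$. Level $k$ of the product is then its Poisson value plus an error of size about $\eps^kT_k(\Theta,H)$. This passage from moments to relations also appears in Tao's work \cite{Tao}. For fixed $k$, Theorem~\ref{thm:circle} quickly gives $T_k\le H^{k+o(1)}$, which just fails to be useful.

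The power saving comes from denominators. A \emph{packet} is a set of directions that are rational combinations, of controlled height, of a few complex numbers. Each direction in a packet has a denominator, and by Theorem~\ref{thm:circle} the denominator almost determines the direction. In a relation, the part $d_i$ of the $i$th denominator that is not shared with the others divides $a_i$. If $d_i$ is small, there are few choices for $\theta_i$. If $d_i$ is large, there are few choices for $a_i$.

It remains to place the relations in packets. When a tuple has only one short relation up to scaling, we grow a ball in the hypergraph of such tuples until its growth slows; the ball lies in one packet. When a tuple has two independent short relations, each entry is spanned by $k-2$ others, and a greedy decomposition applies.

\subsection{Status of the statements and organisation}

All four theorems are unconditional. Apart from basic algebra and Fourier analysis, the proofs use only Selberg's extremal polynomials and the classical bound for the divisor function. We have not optimised the exponent $1/10$, and we do not determine the order of $P(\eps)$.

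Section~\ref{sec:product} deduces Theorems~\ref{thm:main} and~\ref{thm:poisson} from Theorem~\ref{thm:relations}. Theorem~\ref{thm:circle} is proved in Section~\ref{sec:circle}. Section~\ref{sec:packets} counts relations inside a packet, and Section~\ref{sec:global} proves Theorem~\ref{thm:relations}. Section~\ref{sec:open} discusses the limits of the method. Implied constants are absolute.

\section{The covering model and the negative product}\label{sec:product}

\subsection{Mean values}

Write $e(t):=\exp(2\pi it)$. For $\xi\in\C$,
\begin{equation}\label{eq:orth}
 \E\,e(\Re(\xi x))=\one_{\{\xi=0\}}.
\end{equation}
Push the uniform measure on $[-X,X]^2$ forward to $\T^\Theta$ by $x\mapsto(\Re(\theta x))_\theta$. By \eqref{eq:orth}, these measures converge weakly to a probability measure whose one-dimensional marginals are uniform. The boundary of a product of arcs is null for this measure. Hence every function of the indicators $\one_{B_\theta}$ has a mean, and the mean is unchanged if the stripes are taken to be closed.

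\subsection{Levels and relations}

The $k$th level of the product \eqref{eq:product} is
\[
 S_k:=\E\binom\Phi k
 =\sum_{\substack{I\subset\Theta\\\abs I=k}}\E\prod_{\theta\in I}\one_{B_\theta}.
\]

\begin{lemma}\label{lem:level}
For all integers $k\ge1$ and $H\ge1/\eps$,
\[
 \abs{k!S_k-\lambda^k}
 \le\left(\frac{3kN}H+2k^2\eps\right)(3\eps N)^{k-1}
 +(k+1)(3\eps)^kT_k(\Theta,H).
\]
\end{lemma}

\begin{proof}
Selberg's construction \cite[Chapter~1]{Montgomery} gives real trigonometric polynomials $\phi^\pm$ of degree at most $H$ with
\[
 \phi^-\le\one_{(-\eps,\eps)}\le\phi^+,
 \qquad
 \int_\T\phi^\pm=2\eps\pm\frac1{H+1}.
\]
The polynomials $\phi^+$ and $\psi:=\phi^+-\phi^-$ are nonnegative and have mean at most $3\eps$. All their Fourier coefficients therefore have modulus at most $3\eps$.

Fix distinct $\theta_1,\dots,\theta_k$ and put $y_i:=\Re(\theta_ix)-s_{\theta_i}$. Telescoping gives
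\[
 0\le\prod_i\phi^+(y_i)-\prod_i\one_{B_{\theta_i}}(x)
 \le\sum_i\psi(y_i)\prod_{j\ne i}\phi^+(y_j).
\]
This display contains $k+1$ products of trigonometric polynomials. By \eqref{eq:orth}, the mean of each is the product of the constant terms, plus a term of modulus at most $(3\eps)^k$ for every relation of height at most $H$. Put $\beta:=2\eps+1/(H+1)$ and sum over the $(N)_k=N(N-1)\cdots(N-k+1)$ ordered tuples. We obtain
\[
 \abs{k!S_k-(N)_k\beta^k}
 \le\frac{2k}HN^k(3\eps)^{k-1}+(k+1)(3\eps)^kT_k(\Theta,H).
\]
The lemma follows from $0\le\beta^k-(2\eps)^k\le k(3\eps)^{k-1}/H$ and $0\le N^k-(N)_k\le k^2N^{k-1}$.
\end{proof}

\subsection{The mean of the product}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}, assuming Theorem~\ref{thm:relations}]
Put $L:=\log(1/\eps)$ and $H:=\lceil L/\eps\rceil$. Then $3\eps N\le K$ and $N/H\le K/L\le1$. For $1\le k\le K$, Lemma~\ref{lem:level} and Theorem~\ref{thm:relations} give
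\[
 \abs{k!S_k-\lambda^k}
 \le\frac{5K^{K+1}}L+(K+1)(4L)^K\exp\left(-\frac L{4K^3}\right)
 \le L^{-1/2}.
\]
The last step holds for small $\eps$ because $K\le(\log L)^{1/10}$. Taylor's theorem in the variable $\rho\in[0,1]$ gives
\[
 \left|R_\rho-\sum_{k<K}(-\rho)^k\binom\Phi k\right|\le\binom\Phi K,
 \qquad
 \left|e^{-\rho\lambda}-\sum_{k<K}\frac{(-\rho\lambda)^k}{k!}\right|\le\frac{\lambda^K}{K!}.
\]
Taking means, and using $K!\ge(K/e)^K$, we find
\[
 \abs{\E R_\rho-e^{-\rho\lambda}}
 \le eL^{-1/2}+\frac{2\lambda^K}{K!}
 \le eL^{-1/2}+2(e/10)^K.
\]
Since $e/10<1/e$, the right-hand side is at most $e^{-K}$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With zero shifts, $\theta$ and $-\theta$ define the same stripe. A smallest cover is therefore indexed by a direction set. If it had $\lambda\le K/10$, its uncovered set would have density at least $e^{-K/10}-e^{-K}>0$. Hence $P(\eps)>K/(20\eps)$, which implies the theorem.
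\end{proof}

\section{Progressions on a circle}\label{sec:circle}

We prove Theorem~\ref{thm:circle}. The progression has at most $(2A+1)^r$ elements, which is enough if $A$ is bounded or $r\ge\log\log A$. We may thus assume that $A$ is large and that
\[
 r\le Y:=(\log A)^{1/2}.
\]

\subsection{Passing to a number field}

Rescale so that the circle has radius one. Let $Z\subset\Z^r\cap[-A,A]^r$ contain exactly one coefficient vector for each point to be counted. The linear forms $F(a):=\sum a_jw_j$ and $G(a):=\sum a_j\overline{w_j}$ satisfy
\begin{equation}\label{eq:FG}
 F(a)G(a)=1\quad(a\in Z),
 \qquad
 F\text{ is injective on }Z.
\end{equation}
Consider the $\Q$-algebra generated by the $w_j$, the $\overline{w_j}$, and the inverses of $F(a)-F(a')$ for distinct $a,a'\in Z$. It is finitely generated, so its quotient by a maximal ideal is a number field $\mathbb K$. Both properties in \eqref{eq:FG} survive in the quotient, and we shall use nothing else about $F$ and $G$. We may therefore assume that their coefficients lie in $\mathbb K$. Chang also passes to a number field; here no bound on its degree or on the heights of the coefficients is needed.

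For each place $v$ of $\mathbb K$, let $\abs\cdot_v$ extend the usual real or $p$-adic absolute value on $\Q$. For nonempty $X\subset Z$, put
\[
 \kappa_v(X):=\max_{a,a'\in X}\left|\frac{F(a)}{F(a')}\right|_v
 =\max_X\abs F_v\cdot\max_X\abs G_v.
\]
Call $X$ \emph{balanced} if $\kappa_v(X)\le Y^4$ at every place, and $\kappa_v(X)=1$ at every place above a prime $p>Y$.

\begin{lemma}\label{lem:balanced}
A balanced set has at most $\exp(O(rY\log Y))$ elements.
\end{lemma}

\begin{proof}
Let $M$ be the product, over primes $p\le Y$, of the least power of $p$ that is at least $Y^4$. Then $M\le Y^{5Y}$. Fix $a_0\in X$. The numbers
\[
 u(a):=MF(a)/F(a_0),\qquad a\in X,
\]
are distinct algebraic integers, and all their conjugates have modulus at most $MY^4$. They generate a free abelian group $\Gamma$ of rank at most $r$. Put $q:=\lfloor2MY^4\rfloor+1$. If $u(a)-u(a')\in q\Gamma$, then $(u(a)-u(a'))/q$ is an algebraic integer all of whose conjugates have modulus less than one, so it is zero. Hence $\abs X\le\abs{\Gamma/q\Gamma}\le q^r$.
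\end{proof}

\subsection{Splitting an unbalanced set}

Let $\dim X\ge1$ be the dimension of the linear span of $X$, and let $\angles X$ be the lattice generated by $X$. Let $D(X)$ be the largest volume of a parallelepiped spanned by $\dim X$ elements of $X$. Volumes are measured in the span of $X$. Define
\[
 I(X):=\frac{D(X)}{\covol\angles X}.
\]
This is the index of a sublattice of $\angles X$. A lattice of integer vectors has covolume at least one, so Hadamard's inequality gives
\begin{equation}\label{eq:index}
 1\le I(X)\le(rA)^r.
\end{equation}

\begin{lemma}\label{lem:split}
An unbalanced set $X$ can be partitioned into two nonempty sets, each of which has dimension less than $\dim X$ or has $I$-value at most $I(X)/Y$.
\end{lemma}

\begin{proof}
Choose a place $v$ at which balance fails, and put $\kappa:=\kappa_v(X)>1$. Let
\[
 X_1:=\{a\in X:\abs{F(a)}_v\le\kappa^{-1/2}\max_X\abs F_v\},
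 \qquad
 X_2:=X\setminus X_1.
\]
The minimum of $\abs F_v$ is attained in $X_1$ and the maximum in $X_2$. By \eqref{eq:FG}, we have $\abs G_v\le\kappa^{-1/2}\max_X\abs G_v$ on $X_2$. It is therefore enough to treat $X_1$, since the same argument with $G$ treats $X_2$.

Suppose that $\dim X_1=\dim X$. Then
\[
 \frac{I(X)}{I(X_1)}=m\,\frac{D(X)}{D(X_1)},
 \qquad
 m:=[\angles X:\angles{X_1}],
\]
and both factors are at least one. Let $a\in X$ maximise $\abs F_v$.

Suppose that $v$ lies above a prime $p$. Since $ma\in\angles{X_1}$, the ultrametric inequality gives $\abs m_v\le\kappa^{-1/2}<1$. Thus $m\ge\max(p,\kappa^{1/2})$. The choice of $v$ means that $p>Y$ or $\kappa>Y^4$, so $m\ge Y$.

Suppose that $v$ is archimedean, so that $\kappa>Y^4$. Choose vectors $b_j\in X_1$ realising $D(X_1)$ and write $a=\sum c_jb_j$ with $c_j\in\Q$. Applying $F$ gives $1\le\kappa^{-1/2}\sum\abs{c_j}$. Hence $\abs{c_j}\ge Y^2/r\ge Y$ for some $j$. Replacing $b_j$ by $a$ multiplies the volume by $\abs{c_j}$, so $D(X)\ge YD(X_1)$.
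\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Starting from $Z$, apply Lemma~\ref{lem:split} until all parts are balanced. By \eqref{eq:index}, a branch of the resulting binary tree contains at most $1+r\log(rA)/\log Y$ sets of each dimension. The depth of the tree is therefore $O(r^2\log A/\log\log A)$. Lemma~\ref{lem:balanced} now gives
\[
 \log\abs Z\ll\frac{r^2\log A}{\log\log A}+rY\log Y
 \ll\frac{r^2\log A}{\log\log A}.\qedhere
\]
\end{proof}

\section{Denominators and relation packets}\label{sec:packets}

In this section and the next, $H$ exceeds a large absolute constant, $\Theta$ is a direction set with $\abs\Theta\le H$, and
\[
 \ell:=\log\log H,\qquad 3\le k\le\ell^{1/10}.
\]
We write $U\lessapprox V$ for $U\le H^{O(k^6/\ell)}V$. Each argument combines only an absolutely bounded number of such estimates. The quantities $k!$, $2^k$, and $\log H$ are all $\lessapprox1$.

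Let $\tau$ be the largest number of divisors of a positive integer not exceeding $H^{4k^5}$. An integer at most $X$ has at most $\exp(O(\log X/\log\log X))$ divisors \cite[Theorem~317]{HW}, so
\begin{equation}\label{eq:tau}
 \tau^k\lessapprox1.
\end{equation}
A product of $k$ positive integers, each at most $H^{4k^5}$, has at most $\tau^k$ divisors.

\subsection{Minimal solutions}

A \emph{solution} is a pair counted by $T_k(\Theta,H)$. It is \emph{minimal} if no $k-1$ of its directions satisfy a relation of height at most $2H$. This is a property of the tuple of directions. On such a tuple, a relation of height at most $H$ has no zero coordinate. Moreover, two such relations that agree in one coordinate are equal, as one sees by subtracting them.

\begin{lemma}\label{lem:completion}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Given $\theta_1,\dots,\theta_{k-1}$, at most $H^{1+O(k^2/\ell)}$ pairs $(a_k,\theta_k)$ occur with them in a solution.
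\item Let $\mathcal E\subset\Theta^{k-1}$. There are $\lessapprox H\abs{\mathcal E}$ minimal solutions in which some $k-1$ directions, in some order, form a member of $\mathcal E$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $H$ pairs have $a_k=0$. For any other fixed $a_k$, the point $a_k\theta_k$ lies on the circle of radius $\abs{a_k}$ and in the progression generated by $\theta_1,\dots,\theta_{k-1}$ with coefficients bounded by $H$. Theorem~\ref{thm:circle} gives (i). A minimal solution is determined by its directions and one coefficient. Thus (ii) follows from (i), with a factor $k!$ for the ordering.
\end{proof}

\subsection{Denominators}

\begin{definition}\label{def:packet}
A set $\Omega\subset\Theta$ is a \emph{packet} if there are $w_1,\dots,w_r\in\C$ and $A\ge H^2$ with
\[
 r^2\log A\le4k^5\log H
\]
such that every $\theta\in\Omega$ can be written as
\begin{equation}\label{eq:packet}
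 \theta=\frac{c_1w_1+\dots+c_rw_r}c,
 \qquad
 c,c_j\in\Z,\quad 0<\abs c\le A,\quad\abs{c_j}\le A.
\end{equation}
\end{definition}

The $w_j$ may be rationally dependent. We define denominators modulo their relations of controlled height only.

\begin{lemma}\label{lem:denominators}
Every packet $\Omega$ carries a function $n:\Omega\to\Z\cap[1,H^{4k^5}]$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each value of $n$ is taken $\lessapprox1$ times.
\item If $a$ is a relation of height at most $H$ on $(\theta_1,\dots,\theta_k)\in\Omega^k$, then for every $i$,
\[
 n(\theta_i)\ \big|\ a_i\lcm\{n(\theta_j):j\ne i\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\sigma:\Q^r\to\C$ by $\sigma(y):=\sum y_jw_j$. Let $U$ be the rational span of the integer vectors in $\ker\sigma$ with sup norm at most $A^{k+1}$. Fix a representation \eqref{eq:packet} of each $\theta$, and put $\widetilde\theta:=(c_1,\dots,c_r)/c$. Define $n(\theta)$ to be the order of $\widetilde\theta$ in the group $\Q^r/(\Z^r+U)$. It divides $c$, so $n(\theta)\le A\le H^{4k^5}$.

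For (ii), multiply $\sum a_j\widetilde\theta_j$ by the product of the $k$ denominators $c$. The result is an integer vector in $\ker\sigma$ of norm at most $kHA^k\le A^{k+1}$. Hence $\sum a_j\widetilde\theta_j\in U$. In the quotient group, multiplication by the stated least common multiple kills every term with $j\ne i$. It therefore kills the $i$th term too.

For (i), suppose that $n(\theta)=m$, and write $m\widetilde\theta=z+u$ with $z\in\Z^r$ and $u\in U$. The space $U$ has a basis of integer vectors of norm at most $A^{k+1}$. Moving the integer parts of the coordinates of $u$ in this basis into $z$, we may assume that $\norm u_\infty\le rA^{k+1}$. Then
\[
 \norm z_\infty\le A^2+rA^{k+1}\le A^{k+2},
 \qquad
 \sigma(z)=m\theta.
\]
Apply Theorem~\ref{thm:circle} to the circle of radius $m$. The number of possible $\theta$ is at most
$\exp(Cr^2(k+2)\log A/\ell)\lessapprox1$.
\end{proof}

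Given a relation as in (ii), write $n_i:=n(\theta_i)$ and
\[
 d_i:=\frac{n_i}{\gcd(n_i,\lcm\{n_j:j\ne i\})}.
\]
The denominator of this fraction is the least common multiple of the numbers $\gcd(n_i,n_j)$ with $j\ne i$. Together with (ii), this gives
\begin{equation}\label{eq:private}
 d_i\mid n_i,
 \qquad
 d_i\mid a_i,
 \qquad
 n_i\ \Big|\ d_i\prod_{j\ne i}\gcd(n_i,n_j).
\end{equation}

\subsection{Two counts inside a packet}

For $1\le h\le H$, let $\cG(h)$ be the family of $k$-element subsets of $\Theta$ that satisfy a relation with $0<\abs{a_i}\le h$ for all $i$. A \emph{face} of a $k$-element set is a subset of size $k-1$. We write $\partial\cG$ for the set of faces of members of a family $\cG$.

\begin{lemma}\label{lem:shadow}
If all members of $\cG\subset\cG(h)$ lie in one packet, then
\[
 \abs\cG\lessapprox h^{1-1/k}\abs{\partial\cG}.
\]
\end{lemma}

\begin{proof}
For each member of $\cG$, fix an ordering and a relation as in the definition of $\cG(h)$.

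First count the members with $d_i\le h^{1-1/k}$ for some $i$. Choose the face omitting $\theta_i$ and the value of $d_i$. By \eqref{eq:private}, $n_i$ divides $d_i\prod_{j\ne i}n_j$, so it has at most $\tau^k$ possible values. Lemma~\ref{lem:denominators}(i) and \eqref{eq:tau} leave $\lessapprox1$ choices for $\theta_i$.

For every other member, each $a_i$ is a divisor of $n_i$ times a nonzero integer of modulus at most $h^{1/k}$. Once the face $\{\theta_1,\dots,\theta_{k-1}\}$ is chosen, there are at most $(2\tau h^{1/k})^{k-1}\lessapprox h^{1-1/k}$ choices for its coefficients. These determine the nonzero number $a_k\theta_k$. They therefore determine $\theta_k$, because no two directions are parallel.
\end{proof}

\begin{lemma}\label{lem:packet-count}
The number of minimal solutions whose directions all lie in a given packet $\Omega$ is $\lessapprox H^{k-1/k^2}$.
\end{lemma}

\begin{proof}
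Put $\gamma:=1/k^2$. Call a positive integer \emph{popular} if it divides $n(\theta)$ for more than $H^{1-\gamma}$ elements $\theta\in\Omega$. By double counting, there are at most $\tau H^\gamma$ popular integers. We separate three cases.

Suppose that $\gcd(n_i,n_j)$ is unpopular for some $i\ne j$. Choosing in turn $\theta_i$, this divisor of $n_i$, and $\theta_j$, we see that there are at most $\tau H^{2-\gamma}$ such pairs. Since $k\ge3$, they extend to at most $\tau H^{k-1-\gamma}$ tuples of length $k-1$. Lemma~\ref{lem:completion}(ii) gives $\lessapprox H^{k-\gamma}$ solutions.

Suppose next that all these greatest common divisors are popular and that $d_i\le H^{1-k\gamma}$ for some $i$. By \eqref{eq:private}, $n_i$ lies in a set, independent of the solution, of size at most
\[
 H^{1-k\gamma}(\tau H^\gamma)^{k-1}\tau^k\lessapprox H^{1-\gamma}.
\]
By Lemma~\ref{lem:denominators}(i), $\theta_i$ also lies in a fixed set of size $\lessapprox H^{1-\gamma}$. Lemma~\ref{lem:completion}(ii) again gives $\lessapprox H^{k-\gamma}$ solutions.

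In the remaining case, every $d_i$ exceeds $H^{1-k\gamma}=H^{1-1/k}$. Given $\theta_i$, there are then at most $2\tau H^{1/k}$ choices for $a_i$. The pairs $(a_i,\theta_i)$ with $i<k$ determine $a_k\theta_k\ne0$, and hence the solution. This case contributes at most
$(2\tau H^{1+1/k})^{k-1}\lessapprox H^{k-1/k}$.
\end{proof}

\section{From local relations to packets}\label{sec:global}

Say that a minimal solution has \emph{rank one} if all relations of height at most $H$ on its tuple are proportional. Otherwise it has \emph{higher rank}.

\subsection{Solutions of rank one}

\begin{lemma}\label{lem:Gh}
For $1\le h\le H$,
\[
 \abs{\cG(h)}\le2(2h)^kH^{k-2}
 \qquad\text{and}\qquad
 \abs{\cG(h)}\lessapprox h^{1-1/k}H^{k-1+1/(2k^2)}.
\]
\end{lemma}

\begin{proof}
For the first bound, choose the coefficients and $\theta_1,\dots,\theta_{k-2}$. This determines $y:=a_{k-1}\theta_{k-1}+a_k\theta_k$, which is nonzero since the two directions are not parallel. The point $a_k\theta_k$ lies on two known circles with distinct centres $0$ and $y$. There are thus at most two ways to finish.

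For the second bound we use the standard pruning and ball-growing arguments from graph theory. Assume that $\Delta:=\abs{\cG(h)}/H^{k-1}$ is positive. As long as some face lies in at least one but fewer than $\Delta$ of the remaining members, delete those members. There are at most $H^{k-1}$ faces, and each is used at most once. We are left with a nonempty family $\cG'$ in which every face lies in at least $\Delta$ members.

Fix $W\in\partial\cG'$ and put $V_0:=\{W\}$. Given $V_t$, let $\cG_t$ consist of the members of $\cG'$ having a face in $V_t$, and put $V_{t+1}:=\partial\cG_t$. Then
\begin{equation}\label{eq:degree}
 \abs{\cG_t}\ge\Delta\abs{V_t}/k.
\end{equation}
Since $1\le\abs{V_t}\le H^k$ for all $t$, there is an index $0\le t<2k^3$ with
\begin{equation}\label{eq:slow}
 \abs{V_{t+1}}\le H^{1/(2k^2)}\abs{V_t}.
\end{equation}

We claim that the elements of any face in $V_j$ are rational combinations of the elements of $W$, with a common denominator, in which the denominator and all numerators have modulus at most $(kH)^j$. This is clear for $j=0$. Given such a face, the remaining element of a member of $\cG_j$ containing it has the form $-a_k^{-1}\sum_{i<k}a_i\theta_i$. Multiplying the common denominator by $a_k$ represents all $k$ elements with the bound $(kH)^{j+1}$. This proves the claim.

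It follows that the union of the members of $\cG_t$ is a packet, with $r=k-1$ and $A=H^{4k^3}$. Lemma~\ref{lem:shadow} gives $\abs{\cG_t}\lessapprox h^{1-1/k}\abs{V_{t+1}}$. Comparison with \eqref{eq:degree} and \eqref{eq:slow} yields $\Delta\lessapprox h^{1-1/k}H^{1/(2k^2)}$.
\end{proof}

\begin{proposition}\label{prop:rank-one}
There are $\lessapprox H^{k-1/(2k^2)}$ minimal solutions of rank one.
\end{proposition}

\begin{proof}
On the tuple of such a solution, the relations of height at most $H$ are multiples of one primitive relation. Its height lies in $(h/2,h]$ for one of the $O(\log H)$ numbers $h=2^{-j}H\ge1$ with $j\ge0$. The tuple then carries at most $4H/h$ solutions, and its underlying set belongs to $\cG(h)$. Each $h$ therefore contributes at most $4k!\,\abs{\cG(h)}H/h$.

If $h\le H^{1/k}$, the first bound of Lemma~\ref{lem:Gh} makes this $\lessapprox(hH)^{k-1}\le H^{k-1/k}$. If $h>H^{1/k}$, the second makes it
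$\lessapprox h^{-1/k}H^{k+1/(2k^2)}\le H^{k-1/(2k^2)}$.
\end{proof}

\subsection{Solutions of higher rank}

\begin{proposition}\label{prop:higher-rank}
There are $\lessapprox H^{k-1/(2k^3)}$ minimal solutions of higher rank.
\end{proposition}

\begin{proof}
For $w\in\Theta^{k-2}$, let $\Omega(w)$ be the set of $\theta\in\Theta$ that have a representation \eqref{eq:packet} in terms of $w_1,\dots,w_{k-2}$ with $A=H^3$.

Take a minimal solution of higher rank, and let $a,a'$ be non-proportional relations of height at most $H$ on its tuple. Fix any index $i$. Since $a_i\ne0$, there is a $j$ with $a_j'a_i\ne a_ja_i'$. The relation $a_j'a-a_ja'$ has height at most $2H^2$, its $j$th coordinate vanishes, and its $i$th does not. Hence
\begin{equation}\label{eq:spanned}
 \theta_i\in\Omega(w)\quad\text{for a tuple $w$ formed by $k-2$ of the other directions.}
\end{equation}

Put $\eta:=1/(2k^3)$. As long as some $\Omega(w)$ contains more than $H^{1-\eta}$ of the remaining elements of $\Theta$, remove those elements as one part. This produces at most $H^\eta$ parts, and a remainder $\Theta'$ with $\abs{\Theta'\cap\Omega(w)}\le H^{1-\eta}$ for every $w$.

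There are at most $H^{k-1-\eta}$ tuples $(w,\theta)$ with $\theta\in\Theta'\cap\Omega(w)$. By \eqref{eq:spanned} and Lemma~\ref{lem:completion}(ii), the number of higher-rank solutions using a direction in $\Theta'$ is $\lessapprox H^{k-\eta}$.

For the other solutions, choose the part containing each direction. There are at most $H^{k\eta}$ choices. The union of the chosen parts is a packet with $r\le k^2$ and $A=H^3$. By Lemma~\ref{lem:packet-count}, these solutions number $\lessapprox H^{k\eta+k-1/k^2}=H^{k-1/(2k^2)}$.
\end{proof}

\subsection{The full count}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
We induct on $k$, simultaneously for all admissible $H$. No two directions are parallel, so $T_1=T_2=0$. Let $k\ge3$.

We have $k^6/\ell\le k^{-3}\ell^{-1/10}$. Propositions~\ref{prop:rank-one} and~\ref{prop:higher-rank} therefore show that there are at most $\frac12H^{k-1/(4k^3)}$ minimal solutions, provided that $H_0$ is large.

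In any other solution, some $k-1$ directions satisfy a relation of height at most $2H$. At the cost of a factor $k$, suppose that these are the first $k-1$. Fix them, and let $t\ge1$ be their number of relations of height at most $2H$. For each pair $(a_k,\theta_k)$, any two distinct choices of $(a_1,\dots,a_{k-1})$ differ by such a relation. There are thus at most $t+1\le2t$ choices. By Lemma~\ref{lem:completion}(i) and the induction hypothesis, the number of non-minimal solutions is at most
\[
 2kH^{1+O(k^2/\ell)}\,T_{k-1}(\Theta,2H)
 \le H^{k-1/(4(k-1)^3)+O(k^2/\ell)}.
\]
Finally,
\[
 \frac1{4(k-1)^3}-\frac1{4k^3}\ge\frac3{4k^4},
 \qquad
 \frac{k^2}\ell\le\frac{\ell^{-2/5}}{k^4}.
\]
So this number is also at most $\frac12H^{k-1/(4k^3)}$ when $H_0$ is large. Neither condition on $H_0$ depends on $k$, and the induction is complete.
\end{proof}

\section{Further questions}\label{sec:open}

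\subsection{Beyond a power of $\log\log$}

The individual levels can be far from their Poisson values once $k$ is a large multiple of $\log\log(1/\eps)$. To see this, put $L=\log(1/\eps)$ and $m=\lfloor\log_2(1/\eps)\rfloor$. Choose Gaussian primes $z_1,\dots,z_m$ above the first $m$ primes congruent to $1$ modulo $4$. Let $\Theta$ consist of the $2^m$ subset products of the numbers $z_j/\overline{z_j}$, and take zero shifts. Then $1<\lambda\le2$, and $D:=\prod\overline{z_j}$ satisfies $\log\abs D\ll L\log L$. Every point within distance $\eps$ of $D\Z[i]$ lies in all the stripes, so
\[
 S_k\ge\binom Nk\frac{\pi\eps^2}{\abs D^2}.
\]
This tends to infinity when $k=\lceil C\log L\rceil$ and $C$ is large. A much stronger lower bound for $P(\eps)$ would therefore require more than comparing each level with its Poisson value. In view of the heuristic in \cite{KL}, the following is a natural target.

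\begin{problem}
Is $P(\eps)\gg\eps^{-1}\log(1/\eps)$?
\end{problem}

\subsection{Higher dimensions}

Theorem~\ref{thm:circle} depends on the factorisation of the planar norm form into two linear forms. In dimension at least three, a sphere can contain a power of its radius many lattice points, and a denominator no longer almost determines a direction.

\begin{problem}
For which $d\ge3$ can $\mathbb R^d$ be covered by $O_d(1/\eps)$ rotations of $\{x:\norm{x_1}<\eps\}$?
\end{problem}

\section*{Statement on the use of AI}

The proofs and the text were produced by an AI system, Claude. No step relies on a computer calculation.

\end{document}
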